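\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\def\RR{\mathbb R}
\def\CC{\mathbb C}
\def\Tr{\operatorname{Tr}}

\begin{document}
\begin{center}
{\Large On the singular values of generalized weighted Hilbert matrices}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Preissmann and L\'ev\^eque proved that the spectral norm of a generalized weighted Hilbert matrix increases with the absolute values of its entries. We prove that the same is true of the product of the $k$ largest singular values, for every $k$, and that these inequalities account for all continuous monotone functions of the spectrum. We deduce a sharp form of the Montgomery--Vaughan inequality for the whole spectrum. We also show that the induced $\ell^p$-norm is monotone only for $p=1,2,\infty$, and we prove the conjecture of Preissmann and L\'ev\^eque on the top eigenvector of the classical Hilbert matrix.
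\end{abstract}

\section{Introduction}

Given distinct real numbers $x_1,\ldots,x_R$ and real numbers $c_1,\ldots,c_R$, the generalized weighted Hilbert matrix $B=B(\mathbf x,\mathbf c)$ has entries
$$
b_{n,n}=0,\qquad b_{m,n}=\frac{c_m\,c_n}{x_m-x_n}\quad (m\ne n).
$$
It is denoted by $A(\mathbf x)$ when all $c_n=1$, and by $T_R$ when moreover $x_n=n$. The main theorem of Preissmann and L\'ev\^eque \cite{PL13} says that, within this class, enlarging the absolute values of the entries cannot decrease the largest singular value. Our purpose is to determine what happens to the rest of the spectrum.

Earlier work is recalled in Section \ref{sec:survey}, and the new results are in Section \ref{sec:new}. Theorem \ref{thm:main} shows that the product of the $k$ largest singular values is monotone for every $k$, and strictly so in the nondegenerate case. The case $k=1$ is the theorem of \cite{PL13}. Monotonicity follows for all unitarily invariant norms and all Schatten quasi-norms (Corollary \ref{cor:norms}), together with a sharp Hilbert inequality for the whole spectrum (Corollary \ref{cor:MV}). Theorem \ref{thm:conv} is a converse, which shows that Theorem \ref{thm:main} misses no monotone function of the spectrum. Theorem \ref{thm:lp} answers the same question for the induced $\ell^p$-norms. Finally, Theorem \ref{thm:vec} proves the conjecture with which \cite{PL13} ends.

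{\bf Notations.} Throughout, $R\ge2$, $V=\{1,\ldots,R\}$ and $N=\lfloor R/2\rfloor$. The letters $B,B'$ stand for generalized weighted Hilbert matrices of size $R$, each with its own $\mathbf x$ and $\mathbf c$. We write $|B|\le|B'|$ if $|b_{m,n}|\le|b'_{m,n}|$ for all $m,n$. A function $F$ is \emph{monotone} if $|B|\le |B'|$ implies $F(B)\le F(B')$. The matrix $B$ is \emph{nondegenerate} if no $c_n$ vanishes.

The singular values of a matrix $M$ are $s_1(M)\ge s_2(M)\ge\cdots$. Its operator norm on complex $\ell^p$ is $\Vert M\Vert_p$, and $\Vert M\Vert=\Vert M\Vert_2$. The eigenvalues of $iB$ are $\pm\mu_1,\ldots,\pm\mu_N$, with an additional $0$ if $R$ is odd, where $\mu_1\ge\cdots\ge\mu_N\ge0$. Thus $s_{2j-1}(B)=s_{2j}(B)=\mu_j$. We set $\mu(B)=(\mu_1,\ldots,\mu_N)$. For nonincreasing lists $a,a'$ of nonnegative numbers, of the same length,
$$
a\preceq a' \quad\text{means}\quad a_1\cdots a_k\le a'_1\cdots a'_k \ \text{ for every } k .
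$$
This order is known as weak log-majorization.

\section{A survey of earlier results}\label{sec:survey}

\subsection{Generalized Hilbert inequalities}

Montgomery and Vaughan \cite{MV74} proved that
\begin{equation}\label{eq:MV}
\Vert A(\mathbf x)\Vert\le\pi/\delta \qquad\text{if } |x_m-x_n|\ge\delta \text{ for all } m\ne n .
\end{equation}
They asked whether $\Vert B(\mathbf x,\mathbf c)\Vert\le\pi$ when $c_n^2=\min_{m\ne n}|x_m-x_n|$. Rodgers \cite{R26} has recently shown that the answer is negative. We do not address the best constant in that problem.

\subsection{Two theorems and a conjecture of Preissmann and L\'ev\^eque}

Theorem 1 of \cite{PL13} states that $\Vert B\Vert$ is monotone. Its proof shows that $(-1)^k(B^{2k})_{n,n}$ is a polynomial in the $b_{l,m}^2$ with positive coefficients, so it also covers the Schatten norms of even integer order. We shall use Theorem 2 of \cite{PL13}, which states that
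\begin{equation}\label{eq:det}
\det B=\sum_{\mathcal M}\ \prod_{\{m,n\}\in\mathcal M}b_{m,n}^2 ,
\end{equation}
where $\mathcal M$ runs over the partitions of $V$ into pairs. The sum is empty for odd $R$.

At the end of \cite{PL13} it is conjectured, for odd $R$, that the moduli of the coordinates of the top eigenvector of $T_R$ decrease strictly from the centre outwards.\footnote{The inequality is displayed in the opposite direction in the arXiv version. The paragraph following it gives the intended direction, as does the case $R=3$, where the squared moduli are $5/18$, $8/18$, $5/18$.} The authors expect the diagonal entries of $(-1)^kT_R^{2k}$ to behave in the same way.

\subsection{Entrywise domination and matching polynomials}

For general matrices, $|y_{m,n}|\le z_{m,n}$ implies the corresponding inequality between Schatten norms of finite order $p\ge1$ only if $p$ is an even integer. This is due to Peller; see Simon \cite{S81}. Products of singular values are not monotone even among nonnegative matrices, as one sees by comparing the $2\times2$ identity with the all-ones matrix.

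Formula \eqref{eq:det} links our problem to the matching polynomials of Heilmann and Lieb \cite{HL72}. Godsil \cite{G81} showed that the matching polynomial of a connected graph divides the characteristic polynomial of a tree, and Lemma \ref{lem:path} below is a variant of that idea. Amini \cite{A19} observed that the homogeneous multivariate matching polynomial is hyperbolic. Once Lemma \ref{lem:char} is noted, this fact and the convexity theorem of \cite{BGLS01} give another route to our inequalities for \emph{sums} of eigenvalues, namely Theorem \ref{thm:main}.b) and the statement on norms in Corollary \ref{cor:norms}. Inequalities for sums do not imply those for products, which are our main concern.

\section{New results}\label{sec:new}

\subsection{Singular values of $B(\mathbf x,\mathbf c)$}

\begin{thm}\label{thm:main}
Suppose that $|B|\le|B'|$.

a) We have
\begin{equation}\label{eq:main}
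\prod_{j=1}^k s_j(B)\le\prod_{j=1}^k s_j(B')\qquad(1\le k\le R),
\end{equation}
or equivalently $\mu(B)\preceq\mu(B')$. If $B'$ is nondegenerate and $|B|\ne|B'|$, then \eqref{eq:main} is strict for every $k\le 2N$.

b) For every real diagonal matrix $D$ and every convex $f:\RR\to\RR$,
$$
\Tr f(D+iB)\le\Tr f(D+iB').
$$
\end{thm}

We would like to increase the entries one at a time. This cannot be done within the class of Hilbert matrices, so we work with polynomials instead. The proof takes five lemmas.

Fix weights $w_{m,n}=w_{n,m}\ge0$ for $m\neq n$, and real numbers $d_1,\ldots,d_R$. A \emph{matching} of $J\subset V$ is a set of disjoint pairs in $J$. Define
$$
P_J(z)=\sum_{\mathcal M\text{ matching of }J}(-1)^{|\mathcal M|}\prod_{\{m,n\}\in\mathcal M}w_{m,n}\prod_{n\in J\setminus\bigcup\mathcal M}(z-d_n),
$$
with $P_\emptyset=1$. We abbreviate $J\setminus\{n\}$ to $J-n$. Sorting the matchings according to the partner of $n\in J$ gives
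\begin{equation}\label{eq:rec}
P_J=(z-d_n)\,P_{J-n}-\sum_{m\in J-n}w_{m,n}\,P_{J-n-m}.
\end{equation}

\begin{lem}\label{lem:char}
If $w_{m,n}=b_{m,n}^2$ and $D=\operatorname{diag}(d_1,\ldots,d_R)$, then $P_J$ is the characteristic polynomial of the principal submatrix $(D+iB)_J$.
\end{lem}

\begin{proof}
This characteristic polynomial equals $\sum_{K\subset J}(-i)^{|K|}\det(B_K)\prod_{n\in J\setminus K}(z-d_n)$. Apply \eqref{eq:det} to each $B_K$.
\end{proof}

The next lemma is due to Heilmann and Lieb \cite{HL72}. We include its short proof.

\begin{lem}\label{lem:HL}
Suppose that all weights are positive, and let $n\in J$. The zeros of $P_J$ are real and simple, and those of $P_{J-n}$ interlace them strictly. All residues of $P_{J-n}/P_J$ are positive.
\end{lem}

\begin{proof}
The case $|J|=1$ is clear. By \eqref{eq:rec} and induction,
$$
\frac{P_J(z)}{P_{J-n}(z)}=z-d_n-\sum_\nu\frac{\gamma_\nu}{z-\nu},\qquad\gamma_\nu>0,
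$$
where $\nu$ runs over the $|J|-1$ zeros of $P_{J-n}$. On each of the $|J|$ complementary intervals, the right-hand side has positive derivative and runs from $-\infty$ to $+\infty$. All the assertions follow.
\end{proof}

By continuity, the zeros remain real, and interlace weakly, for nonnegative weights. If all $d_n=0$, then $P_J$ is even or odd. In that case we define $\mu(w)=(\mu_1,\ldots,\mu_N)$, with $\mu_1\ge\cdots\ge\mu_N\ge0$, by $P_V(z)=z^{R-2N}\prod_j(z^2-\mu_j^2)$. Comparing coefficients gives
\begin{equation}\label{eq:ek}
e_k(\mu_1^2,\ldots,\mu_N^2)=\sum_{|\mathcal M|=k}\ \prod_{\{m,n\}\in\mathcal M}w_{m,n},
\end{equation}
where $e_k$ is the $k$th elementary symmetric function.

The key step is to represent the variation of one weight by the variation of one entry of a tridiagonal matrix, at the cost of some extra eigenvalues which do not move.

\begin{lem}\label{lem:path}
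Suppose that all weights are positive, and fix $m\ne n$. Let $P^t$ be the polynomial obtained from $P_V$ by replacing $w_{m,n}$ with $w_{m,n}+t$. There is a real symmetric tridiagonal matrix $Y(\beta)$ of size $2R-1$ such that
\begin{equation}\label{eq:path}
\det(zI-Y(\beta))=P_{V-n}(z)\,P^{\beta^2}(z)\qquad(\beta\in\RR).
\end{equation}
Its entries in positions $(R,R+1)$ and $(R+1,R)$ equal $\beta$. Its other entries do not depend on $\beta$, and those off the diagonal are nonnegative. If $d_1=\cdots=d_R=0$, its diagonal is zero.
\end{lem}

\begin{proof}
We recall a classical construction (see \cite{W61}). Let $p,q$ be monic, of degrees $r,r-1$, with real strictly interlacing zeros. If $r\ge2$, then $p/q=z-\alpha-\sum_\nu\gamma_\nu/(z-\nu)$, where $\nu$ runs over the zeros of $q$ and all $\gamma_\nu>0$. Hence
$$
p=(z-\alpha)\,q-\gamma\,q_1,\qquad\gamma=\sum_\nu\gamma_\nu>0,
$$
where $q_1$ is monic of degree $r-2$ and its zeros strictly interlace those of $q$. Iterating, we obtain a symmetric tridiagonal matrix with diagonal $\alpha,\ldots$ and off-diagonal $\sqrt\gamma,\ldots$. Its characteristic polynomial is $p$, and becomes $q$ when the first row and column are deleted. If each of $p,q$ is even or odd, then $\alpha=0$ and $q_1$ is again even or odd, so the whole diagonal vanishes.

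By Lemma \ref{lem:HL}, this applies to the pairs $(P_V,P_{V-n})$ and $(P_{V-n},P_{V-n-m})$. Reverse the order of the indices in the first matrix, place the two matrices along the diagonal, and join them by the two entries $\beta$. The characteristic polynomial of the result is
$$
P_V\,P_{V-n}-\beta^2\,P_{V-n}\,P_{V-n-m}.
$$
Since $P^t=P_V-tP_{V-n-m}$, this is \eqref{eq:path}.
\end{proof}

The extra eigenvalues are removed by a standard property of majorization.

\begin{lem}\label{lem:cancel}
Let $a\cup g$ denote the nonincreasing rearrangement of the concatenation of $a$ and $g$. If $a\cup g\preceq a'\cup g$, then $a\preceq a'$.
\end{lem}

\begin{proof}
For $\tau>0$, put $G_\tau(a)=\prod_j\max(1,a_j/\tau)$. Then
$$
G_\tau(a)=\max_{k\ge0}\tau^{-k}a_1\cdots a_k
\qquad\text{and}\qquad
a_1\cdots a_k=\inf_{\tau>0}\tau^kG_\tau(a),
$$
the infimum being approached as $\tau\to a_k$. So $a\preceq a'$ if and only if $G_\tau(a)\le G_\tau(a')$ for all $\tau$. Now use $G_\tau(a\cup g)=G_\tau(a)G_\tau(g)$.
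\end{proof}

\begin{lem}\label{lem:weights}
Let $0\le w_{m,n}\le w'_{m,n}$ for all $m\neq n$.

a) We have $\mu(w)\preceq\mu(w')$. If all $w'_{m,n}>0$ and $w\ne w'$, all $N$ inequalities are strict.

b) For any $d_1,\ldots,d_R$ and any convex $f$, the sum of $f$ over the zeros of $P_V$ is no larger for $w$ than for $w'$.
\end{lem}

\begin{proof}
For the non-strict inequalities we may assume, by continuity, that all weights are positive. By changing one weight at a time, we may also assume that $w'=w^t$ is obtained from $w$ by adding $t=\beta^2$ to $w_{m,n}$, with $\beta\ge0$.

a) List the odd indices of $Y(\beta)$ before the even ones. As its diagonal is zero, it takes the form
$$
\begin{pmatrix}0&Z(\beta)\\ Z(\beta)^T&0\end{pmatrix},
$$
where $Z(\beta)$ is a nonnegative $R\times(R-1)$ matrix whose $(i,j)$ entry vanishes unless $j\in\{i-1,i\}$. In the expansion of a minor of such a matrix, only the identity permutation can contribute. Every minor is therefore a product of entries. So the matrix $\Lambda^kZ(\beta)$ of all $k\times k$ minors satisfies
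$$
0\le\Lambda^kZ(0)\le\Lambda^kZ(\beta)\quad\text{entrywise},
$$
and hence $\Vert\Lambda^kZ(0)\Vert\le\Vert\Lambda^kZ(\beta)\Vert$. The norm of $\Lambda^kZ$ is the product of the $k$ largest singular values of $Z$. By \eqref{eq:path}, the list of singular values of $Z(\beta)$ is $\mu(w^t)\cup g$, where $g$ consists of the $\lfloor (R-1)/2\rfloor$ positive zeros of $P_{V-n}$. Lemma \ref{lem:cancel} now gives $\mu(w)\preceq\mu(w^t)$.

For strictness, let $w$ be positive, let $k\le N$, and put $\varphi(t)=\prod_{j\le k}\mu_j(w^t)^2$ for $t\ge0$. We have shown that $\varphi$ is nondecreasing. It is real analytic, because the zeros of $P^t$ are simple. It is unbounded, because \eqref{eq:ek} is an affine function of $t$ with positive slope and is at most $\binom Nk\varphi(t)$. Hence $\varphi$ is strictly increasing. This proves strictness for positive $w\ne w'$. If only $w'$ is positive, pass through $(w+w')/2$.

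b) The function $\Tr f$ is convex on symmetric matrices, and $Y(0)$ is the average of $Y(\beta)$ and $Y(-\beta)$, which have the same spectrum. So $\Tr f(Y(0))\le\Tr f(Y(\beta))$. Subtract the contribution of the zeros of $P_{V-n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:char}, we can apply Lemma \ref{lem:weights} to the squares of the entries of $B$ and $B'$. It remains to note that, with $\Pi_k=\mu_1\cdots\mu_k$ and $\Pi_0=1$, we have $s_1\cdots s_{2k}=\Pi_k^2$ and $s_1\cdots s_{2k-1}=\Pi_{k-1}\Pi_k$, while $s_R=0$ for odd $R$.
\end{proof}

\subsection{Hilbert inequalities for the whole spectrum}

Let $\mathcal F$ be the class of continuous functions $f:[0,\infty)\to\RR$ such that $t\mapsto f(e^t)$ is nondecreasing and convex. It contains $f(s)=s^p$ for every $p>0$.

\begin{cor}\label{cor:norms}
The sum $\sum_jf(s_j(B))$ is monotone for each $f\in\mathcal F$, and so is every unitarily invariant norm. If $|B|\le|B'|$ are infinite generalized weighted Hilbert matrices, and $B'$ is bounded, compact, or in a Schatten class of order $p\in(0,\infty)$, then $B$ has the same property.
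\end{cor}

\begin{proof}
By Weyl's lemma, $a\preceq a'$ implies $\sum_{j\le k}f(a_j)\le\sum_{j\le k}f(a'_j)$ for all $k$ and all $f\in\mathcal F$. By Ky Fan's dominance theorem, the case $f(s)=s$ implies the inequality for all unitarily invariant norms (see \cite[Chapters II and IV]{B97}).

For infinite matrices, the case $k=1$ of \eqref{eq:main}, applied to finite sections, shows that $B$ is bounded. The $j$th singular value of the finite sections of a bounded operator increases to its $j$th approximation number. So \eqref{eq:main} and the inequality for $\sum_js_j^p$ pass to the limit. If $B'$ is compact, then $s_k(B)\le(s_1(B')\cdots s_k(B'))^{1/k}\to0$.
\end{proof}

\begin{cor}\label{cor:MV}
If $|x_m-x_n|\ge\delta>0$ for all $m\ne n$, then for every $f\in\mathcal F$,
$$
\frac1R\sum_{j=1}^Rf\big(s_j(A(\mathbf x))\big)\le\frac1R\sum_{j=1}^Rf\big(s_j(T_R)/\delta\big)\le\int_0^1f(\pi t/\delta)\,dt,
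$$
and the middle term tends to the integral as $R\to\infty$. In particular,
$$
\sum_{j=1}^Rs_j(A(\mathbf x))^p\le\frac{R}{p+1}\Big(\frac\pi\delta\Big)^p\qquad(0<p<\infty),
$$
and the constant is optimal for every $p$.
\end{cor}

Taking $p$th roots and letting $p\to\infty$ gives back \eqref{eq:MV}.

\begin{proof}
After sorting the $x_n$ we have $|A(\mathbf x)|\le|T_R/\delta|$, which gives the first inequality. The Hermitian Toeplitz matrices $iT_R$ have the bounded symbol $\pm(\pi-\theta)$ on $(0,2\pi)$. By Szeg\H o's distribution theorem \cite{GS84}, their eigenvalues become uniformly distributed in $[-\pi,\pi]$. So the middle term, which we call $I_R$, tends to the integral.

Finally, the weights of the direct sum of $r$ copies of $T_R/\delta$ are bounded by those of $T_{rR}/\delta$. The matching polynomial of a disjoint union is the product of the matching polynomials of its parts. Lemma \ref{lem:weights} and Weyl's lemma therefore give $I_R\le I_{rR}$, and we let $r\to\infty$.
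\end{proof}

\subsection{All monotone functions of the spectrum}

Let $\Omega=\{\mu\in\RR^N:\mu_1>\cdots>\mu_N>0\}$. By Lemma \ref{lem:HL}, $\mu(B)\in\Omega$ when $B$ is nondegenerate. For $\mu,\mu'\in\Omega$, write $\mu\to\mu'$ if there are nondegenerate matrices $|B|\le|B'|$ with $\mu(B)=\mu$ and $\mu(B')=\mu'$. The following result shows that Theorem \ref{thm:main}.a) is optimal in every dimension.

\begin{thm}\label{thm:conv}
a) Two distinct points $\mu,\mu'\in\Omega$ are joined by a finite chain $\mu\to\cdots\to\mu'$ if and only if $\mu_1\cdots\mu_k<\mu'_1\cdots\mu'_k$ for all $k\le N$.

b) Let $\Phi$ be continuous on the closure $\overline\Omega$. Then $\Phi(\mu(B))$ is monotone if and only if $\Phi(\mu)\le\Phi(\mu')$ whenever $\mu\preceq\mu'$.
\end{thm}

We first prove a local version. Put $L(\mu)=(L_1,\ldots,L_N)$, where $L_l=\log(\mu_1\cdots\mu_l)$.

\begin{lem}\label{lem:local}
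Let $\mu\in\Omega$ and $h\in(0,\infty)^N$. There are nondegenerate matrices $B_\tau$, defined for $\tau$ in an open interval around $0$, such that $|B_\tau|$ is nondecreasing in $\tau$ and $L(\mu(B_\tau))=L(\mu)+\tau h$.
\end{lem}

\begin{proof}
We arrange the nodes in $N$ tight pairs. Take parameters $\kappa>1$, $\varepsilon>0$, $a\in\Omega$ and $\mathbf t\in\RR^N$. For $1\le j\le N$, set
$$
x_{2j-1}=\kappa^j-\sum_{k<j}t_k,\qquad x_{2j}=x_{2j-1}+\varepsilon\kappa^j,\qquad c_{2j-1}=c_{2j}=\sqrt{\varepsilon\kappa^ja_j},
$$
and then multiply $c_{2N}$ by $e^{t_N}$. If $R$ is odd, add $x_R=\kappa^{N+1}-\sum_{k<N}t_k$ and $c_R=\varepsilon$. For small $\varepsilon$ and $\mathbf t$, the nodes are in increasing order and every $|b_{m,n}|$ is nondecreasing in every $t_k$.

The weights $w_{m,n}=b_{m,n}^2$ are smooth functions of $(\varepsilon,a,\mathbf t)$ near $(0,\mu,0)$. The weight inside the $j$th pair is $a_j^2$, multiplied by $e^{2t_N}$ if $j=N$. The weights between different pairs carry a factor $\varepsilon^2$, and those at the unpaired node carry a factor $\varepsilon^3$. At $\varepsilon=0$, $\mathbf t=0$, we thus have $\mu(w)=a$. As the $a_j$ are distinct and positive, $\mu(w)$ depends smoothly on $w$ nearby. By the implicit function theorem, we can choose $a=a(\varepsilon)$, tending to $\mu$ as $\varepsilon\to0$, so that $\mu(B)=\mu$ at $\mathbf t=0$.

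We now compute the Jacobian matrix $\Gamma=(\partial L_l/\partial t_k)$ at $\mathbf t=0$. Start from the weights at $\varepsilon=0$, and insert a single weight $\omega$ between the pairs $i$ and $j$, with $i<j$. In the variable $y=z^2$, this replaces the factor $(y-\mu_i^2)(y-\mu_j^2)$ of $P_V$ by $(y-\mu_i^2)(y-\mu_j^2)-\omega y$. Hence, at $\omega=0$,
$$
\frac{\partial L_l}{\partial\omega}=\frac1{2(\mu_i^2-\mu_j^2)}\quad\text{if } i\le l<j,
\qquad \frac{\partial L_l}{\partial\omega}=0\quad\text{otherwise}.
$$
There are four weights between these two pairs, each asymptotic to $\varepsilon^2\kappa^{i+j}\mu_i\mu_j/(\kappa^j-\kappa^i)^2$. For $k<N$, their logarithmic derivative in $t_k$ tends to $2/(\kappa^j-\kappa^i)$ if $i\le k<j$, and is zero otherwise. Therefore, for $k<N$,
$$
\lim_{\varepsilon\to0}\frac{\Gamma_{l,k}}{\varepsilon^2}=\sum_{\substack{1\le i\le\min(k,l)\\ \max(k,l)<j\le N}}g_{i,j},
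\qquad g_{i,j}=\frac{4\mu_i\mu_j\,\kappa^{i+j}}{(\mu_i^2-\mu_j^2)(\kappa^j-\kappa^i)^3}>0 .
$$
The last column of $\Gamma$ tends to $(0,\ldots,0,1)^T$.

As $\kappa\to\infty$, $g_{i,j}$ has exact order $\kappa^{i-2j}$. Among the indices $i\le k<j$, the term $g_{k,k+1}$ thus dominates all the others, and it occurs only in the row $l=k$. Take first $\kappa$ large and then $\varepsilon$ small. The diagonal of $\Gamma$ is then positive, and dividing each column by its diagonal entry gives a matrix as close to the identity as we wish. In particular, we can ensure that $\Gamma$ is invertible and that $\Gamma^{-1}h$ has positive coordinates.

By the inverse function theorem, there is a smooth curve $\mathbf t(\tau)$, with $\mathbf t(0)=0$, along which $L=L(\mu)+\tau h$. Since $\mathbf t'(0)=\Gamma^{-1}h$, all its coordinates increase near $\tau=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
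a) The vector $\mu(B)$ depends only on $|B|$. So a chain between distinct points contains a step with $|B|\ne|B'|$, and Theorem \ref{thm:main} gives the strict inequalities.

Conversely, suppose that $h=L(\mu')-L(\mu)$ has positive coordinates. The set $L(\Omega)$ is defined by linear inequalities, so it contains the segment from $L(\mu)$ to $L(\mu')$. The open intervals provided by Lemma \ref{lem:local} cover this segment. In a fine enough subdivision, any two consecutive points lie in one of these intervals, and we obtain a chain.

b) Sufficiency follows from Theorem \ref{thm:main}. For necessity, let $\mu\preceq\mu'$ and $0<\eta<1$. Replacing each term by its maximum with $\eta$ preserves the order $\preceq$, by the criterion in the proof of Lemma \ref{lem:cancel}. Hence the two lists
\begin{equation}\label{eq:approx}
\big((1-\eta)^j\max(\mu_j,\eta)\big)_j\qquad\text{and}\qquad\big((1-\eta)^{j-1}\max(\mu'_j,\eta)\big)_j
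\end{equation}
belong to $\Omega$ and satisfy the strict inequalities of a). The function $\Phi$ does not decrease along a chain joining them. Let $\eta\to0$.
\end{proof}

\begin{cor}
Let $R\ge4$. None of $\mu_2(B),\ldots,\mu_N(B)$ is monotone. For $f$ continuous on $[0,\infty)$, the sum $\sum_jf(s_j(B))$ is monotone if and only if $f\in\mathcal F$.
\end{cor}

\begin{proof}
The first claim follows from $(1,\ldots,1)\preceq(2^{N-1},\frac12,\ldots,\frac12)$. For $\alpha\ge\beta\ge0$, we also have $(\beta,0,\ldots)\preceq(\alpha,0,\ldots)$ and $(\sqrt{\alpha\beta},\sqrt{\alpha\beta},0,\ldots)\preceq(\alpha,\beta,0,\ldots)$. So monotonicity forces $f(e^t)$ to be nondecreasing and midpoint convex. The converse is Corollary \ref{cor:norms}.
\end{proof}

\begin{rem}
The chain in Theorem \ref{thm:conv}.a) cannot always be reduced to one step. Suppose it could for $R=6$. By \eqref{eq:approx} and compactness, there would be weights $w\le w'$ for which the $\mu_j^2$ are $(1,1,1)$ and $(4,\frac12,\frac12)$ respectively.

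For $w$, interlacing gives $P_{V-n}=z(z^2-1)^2$, so the weights at each $n$ add up to $3-2=1$. Formula \eqref{eq:ek} then reads $\sum_e w_e=3$ for $k=1$ and $\frac12\sum_e w_e(1+w_e)=3$ for $k=2$, where $e$ runs over all pairs. So $w$ is the indicator of a perfect matching. For $w'$, the case $k=3$ forces $w'=1$ on this matching, and the case $k=1$ shows that the other weights add up to $2$. Each other pair is disjoint from one pair of the matching, so the case $k=2$ gives $17/4\ge3+2$, which is false.
\end{rem}

\subsection{The $\ell^p$-norms of $B(\mathbf x,\mathbf c)$}

The norms $\Vert B\Vert_1$ and $\Vert B\Vert_\infty$ are obviously monotone, and so is $\Vert B\Vert_2$ by \cite{PL13}. No other exponent has this property.

\begin{thm}\label{thm:lp}
Let $R\ge4$ and $1\le p\le\infty$. Then $\Vert B\Vert_p$ is monotone if and only if $p\in\{1,2,\infty\}$.
\end{thm}

\begin{proof}
Let $1/p+1/q=1$. Since $\Vert B\Vert_p=\Vert B^T\Vert_q=\Vert B\Vert_q$, it suffices to give a counterexample for $1<p<2$. By taking $c_n=0$ for $n>4$, we may assume $R=4$. Put
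$$
Q=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad
M=\begin{pmatrix}1&1\\ \frac13&1\end{pmatrix},\quad
M'=\begin{pmatrix}1&1\\1&-1\end{pmatrix},\quad
B=\begin{pmatrix}Q&\varepsilon M\\-\varepsilon M^T&-\frac{\varepsilon^2}2Q\end{pmatrix},
$$
with $\varepsilon>0$, and define $B'$ in the same way from $M'$. Then $|B|\le|B'|$.

Both matrices belong to our class. Indeed, both satisfy
$$
\frac1{b_{1,2}b_{3,4}}-\frac1{b_{1,3}b_{2,4}}+\frac1{b_{1,4}b_{2,3}}=0 .
$$
So the antisymmetric matrix with off-diagonal entries $1/b_{m,n}$ has zero Pfaffian, hence rank two, and we can write $1/b_{m,n}=\alpha_m\gamma_n-\alpha_n\gamma_m$. After a common rotation of the nonzero vectors $(\alpha_n,\gamma_n)\in\RR^2$, no $\gamma_n$ vanishes. We then take $x_n=\alpha_n/\gamma_n$ and $c_n=1/\gamma_n$.

Let $\mathbf u,\mathbf v\in\CC^2$ satisfy $\Vert\mathbf u\Vert_p^p+\Vert\mathbf v\Vert_p^p=1$. As $Q$ is an isometry, the triangle and H\"older inequalities give
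$$
\Vert Q\mathbf u+\varepsilon M\mathbf v\Vert_p\le\big(1+\varepsilon^q\Vert M\Vert_p^q\big)^{1/q},
\qquad
\Vert\varepsilon M^T\mathbf u+\tfrac{\varepsilon^2}2Q\mathbf v\Vert_p\le\varepsilon\Vert M^T\Vert_p+\tfrac{\varepsilon^2}2 .
$$
Since $q>p$, this proves the upper bound in
$$
\Vert B\Vert_p^p=1+\varepsilon^p\,\Vert M^T\Vert_p^p+o(\varepsilon^p)\qquad(\varepsilon\to0),
$$
and the lower bound follows by taking $\mathbf v=0$. The same formula holds for $B'$ and $M'$.

Riesz--Thorin interpolation between the exponents $1$ and $2$ gives $\Vert M'^T\Vert_p^p\le2$. On the other hand, for small $\eta>0$,
$$
\Vert M^T\Vert_p^p\ge\frac{(1+\eta/3)^p+(1+\eta)^p}{1+\eta^p}>2 .
$$
Hence $\Vert B\Vert_p>\Vert B'\Vert_p$ for small $\varepsilon$.
\end{proof}

\subsection{The top eigenvector of $T_R$}

We finally prove the conjecture of \cite{PL13} for both parities of $R$, together with the statement on the powers of $T_R$ that was proposed in its support.

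\begin{thm}\label{thm:vec}
Let $\mathbf u$ be an eigenvector of $T_R$ for an eigenvalue of largest modulus. Then $|u_n|=|u_{R+1-n}|$ for all $n$. For $1\le n<R/2$ and every $k\ge1$,
$$
|u_n|<|u_{n+1}|\qquad\text{and}\qquad(-1)^k(T_R^{2k})_{n,n}<(-1)^k(T_R^{2k})_{n+1,n+1}.
$$
\end{thm}

From now on, $w_{l,m}=(l-m)^{-2}$ and all $d_m=0$. Let $\mathcal C$ be the set of linear combinations, with nonnegative coefficients, of the polynomials $P_K$ with $K\subsetneq V$. The following lemma is proved by a reflection argument, in the spirit of the method of moving planes.

\begin{lem}\label{lem:reflect}
Let $1\le n<R/2$ and $K_0=V\setminus\{n,n+1,R\}$. There is $\gamma>0$ such that
$$
P_{V-(n+1)}-P_{V-n}-\gamma P_{K_0}\in\mathcal C .
$$
\end{lem}

\begin{proof}
For $m\le n$, let $m^*=2n+1-m$ be its mirror image in $n+\frac12$. Let $E=\{2n+1,\ldots,R\}$, which is not empty. Call $J$ \emph{balanced} if it is the union of $E$ and some of the pairs $\{m,m^*\}$. For balanced $J$ and $m\in J$ with $m\le n$, put
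$$
\Delta(J,m)=P_{J-m^*}-P_{J-m},\qquad K=J\setminus\{m,m^*\}.
$$
Apply \eqref{eq:rec} to $P_{J-m^*}$ at $m$, and to $P_{J-m}$ at $m^*$. This gives $\Delta(J,m)=\sum_{l\in K}(w_{m^*,l}-w_{m,l})P_{K-l}$. For $l\le n$, we have $w_{m^*,l^*}=w_{m,l}$ and $w_{m,l^*}=w_{m^*,l}$. Grouping $l$ with $l^*$, we obtain
$$
\Delta(J,m)=\sum_{l\in E}(w_{m^*,l}-w_{m,l})\,P_{K-l}+\sum_{l\in K,\ l\le n}(w_{m,l}-w_{m^*,l})\,\Delta(K,l).
$$
All the coefficients are positive, because points of $E$ are closer to $m^*$ than to $m$, while points $l\le n$ are closer to $m$. As $K$ is balanced, induction on $|J|$ shows that $\Delta(J,m)\in\mathcal C$. For $J=V$ and $m=n$, the term $l=R$ of the first sum is a positive multiple of $P_{K_0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vec}]
By Lemma \ref{lem:char} and Cramer's rule, for large $|z|$,
\begin{equation}\label{eq:res}
\frac{P_{V-m}(z)}{P_V(z)}=\big((zI-iT_R)^{-1}\big)_{m,m}=\sum_{k\ge0}(-1)^k(T_R^{2k})_{m,m}\,z^{-2k-1}.
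\end{equation}
The eigenvalues $\pm\mu_1$ of $iT_R$ are simple and have complex conjugate eigenvectors. We may thus assume that $iT_R\mathbf u=\mu_1\mathbf u$ and $\Vert\mathbf u\Vert=1$. The first equality in \eqref{eq:res} is an identity of rational functions, and taking residues at $\mu_1$ gives
$$
|u_m|^2=P_{V-m}(\mu_1)/P_V'(\mu_1),\qquad P_V'(\mu_1)>0 .
$$
The symmetry follows because $m\mapsto R+1-m$ preserves the weights. By strict interlacing, $P_K(\mu_1)>0$ for every $K\subsetneq V$. Lemma \ref{lem:reflect} therefore gives $|u_{n+1}|>|u_n|$.

Next, each quotient $P_{J-m}/P_J$ is odd. By Lemma \ref{lem:HL}, it has the form
$$
\sum_\lambda\frac{\rho_\lambda}{z-\lambda}=\sum_{k\ge0}\Big(\sum_\lambda\rho_\lambda\lambda^{2k}\Big)z^{-2k-1},\qquad\rho_\lambda>0,
$$
where $\lambda$ runs over the zeros of $P_J$. These coefficients are nonnegative, the first equals $1$, and all are positive if $|J|\ge2$. Every $P_K/P_V$ is a product of such quotients, so its expansion in $1/z$ has nonnegative coefficients. For $K=K_0$ there are three factors, one of which has $J=V$, so the coefficient of $z^{-2k-1}$ is positive for each $k\ge1$. Dividing the relation of Lemma \ref{lem:reflect} by $P_V$ and using \eqref{eq:res} gives the last inequality.
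\end{proof}

\end{document}
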